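\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mm}{\mathbf{m}_\infty}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Skel}{\mathrm{Skel}_\infty}
\newcommand{\cq}{\hfill$\square$\medskip}
\newcommand{\proof}{\noindent{\bf Proof:}\hskip10pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf GEODESICS FROM THE ROOT\\ OF THE BROWNIAN MAP: A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Le Gall's description of the geodesics that start from the root of the Brownian map. All of them are simple geodesics, and the number that end at a given point is the multiplicity of that point in the underlying Brownian tree. The proof applies to every subsequential limit of uniform $2p$-angulations. Its main step is a union bound over subtrees of the Brownian snake, selected by a rule that does not involve the metric. It needs no extremal geodesics, no discrete estimates and no bijection with two sources.
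\end{abstract}

\section{Introduction}

The purpose of this work is to give a simpler proof of the main theorem of Le Gall \cite{Geo}, which identifies all geodesics from the root of the Brownian map.

Let us first describe the setting. Fix $p\geq2$ and let $M_n$ be a uniformly distributed rooted planar $2p$-angulation with $n$ faces. By \cite{IM}, the vertex set of $M_n$, with distances multiplied by a constant times $n^{-1/4}$, converges along subsequences to a compact metric space $(\mm,D)$ with a distinguished point $\rho$, the root. As in \cite{Geo}, any such limit is called the Brownian map. It is the image, under a projection $\Pi$, of the Continuum Random Tree $\T$. This tree carries Brownian labels $Z$, which give the distances from $\rho$ up to an additive constant. Going around $\T$ from a given vertex, and recording the successive new minima of the labels, produces a geodesic between the image of this vertex and $\rho$. Such geodesics are called \emph{simple}. We write $\Sk(\T)$ for the tree $\T$ with its leaves removed, and $\Skel=\Pi(\Sk(\T))$. Precise definitions are given in Sections 2 and 3.

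\begin{theorem}[Le Gall]\label{main}
With probability one, the following assertions hold.
\begin{description}
\item{\rm(i)} Every geodesic starting from $\rho$ is simple.
\item{\rm(ii)} Each $x\in\mm\setminus\Skel$ is joined to $\rho$ by exactly one geodesic.
\item{\rm(iii)} Each $x\in\Skel$ is joined to $\rho$ by as many geodesics as there are connected components of $\Skel\setminus\{x\}$. This number is $2$ or $3$, and the value $3$ occurs on a countably infinite set.
\end{description}
Moreover, $\Skel$ is dense in $\mm$ and homeomorphic to the non-compact real tree $\Sk(\T)$.
\end{theorem}

\noindent{\bf Remarks.} (a) This statement contains Theorem 1.4 of \cite{Geo} and its more precise forms, Theorems 7.4 and 7.6.

\noindent(b) Two earlier results on the Brownian map are taken as known: the construction of $(\mm,D)$ in \cite{IM}, and a lemma of Le Gall and Paulin \cite{LGP} about the labels. Both are also inputs of \cite{Geo}. Otherwise we rely on standard properties of the Brownian snake, which are listed in Section 2. We use no result proved in \cite{Geo}. Nor do we use the uniqueness of the Brownian map \cite{Uni,Mi2}, whose proofs come after Theorem \ref{main} and rely on the study of geodesics.

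\medskip
The idea is as follows. Cut the range of the labels into slabs of height $\delta$, and follow a geodesic towards $\rho$, starting from a point of a simple geodesic. In each slab it stays in a ball of radius $\delta$. A crude volume bound then shows that it meets fewer than $K\approx\delta^{-3/4}$ of the subtrees that traverse the slab. These subtrees are arranged in a row, and the geodesic starts outside the row. At each level we discard the first $K$ and the last $K$ of the remaining subtrees, together with their descendants. The geodesic can then never get past the discarded ones. We discard about $K/\delta$ subtrees in all, and each has probability $\delta^2/\ve^2$ of descending by $\ve$. Since $K\delta\to0$, with high probability none of them does. This keeps the geodesic within distance $2\ve$ of the simple one.

Let us compare this with the two earlier approaches that we know. In \cite{Geo}, minimal and maximal geodesics are constructed and shown to avoid $\Skel$. This requires a Markov property for events that depend on $D$, which is obtained by going back to the discrete maps and proving estimates for conditioned mobiles. The other approach is shorter. It is due to Bettinelli \cite{Bet}, building on Miermont \cite{Mi}, and a version for maps with large faces appears in \cite{CMR}. One first proves that two typical points are joined by a unique geodesic, using a bijection with two sources and the scaling limit of the resulting labelled maps with two faces. One then traps all other geodesics between typical ones. In our argument the discarding rule depends on the labelled tree alone, so that neither a Markov property of $D$ nor a second encoding is needed.

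Several ingredients are borrowed. Simple geodesics come from Marckert and Mokkadem \cite{MaMo}. Volume bounds were used in \cite{IM} to limit the number of subtrees that a short path can cross. Playing the small size of a geodesic against the rarity of large subtrees is the principle behind Sections 5 and 6 of \cite{Geo}. The volume bound itself is a weak form of Corollary 6.2 of \cite{Geo}. We keep its derivation from moments and re-rooting, but obtain the moments by Kac's method (see \cite{FP}). The forest of subtrees below successive levels is a relative of Krikun's decomposition \cite{Kr} and of the L\'evy net of Miller and Sheffield \cite{MS}. Our final passage from countably many geodesics to all of them is a variant of Bettinelli's, and it uses an observation from Lemma 3.3 of \cite{Geo}. To our knowledge, the new part is the discarding argument of Lemma \ref{discard} and Proposition \ref{trap}.

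Section 2 recalls the definitions and the results that we quote. Section 3 contains elementary facts about the skeleton and simple geodesics. Section 4 gives the estimate on discarded subtrees, and Section 5 the estimate on balls. Theorem \ref{main} is proved in Section 6.

\section{The Brownian map}

\subsection{The labelled tree}

Let $(W_s)_{0\leq s\leq\sigma}$ be an excursion of the one-dimensional Brownian snake, with lifetime process $\zeta$ and tip $Z_s=W_s(\zeta_s)$; see \cite{Zu}. Under the probability measure $P$, the process $\zeta$ is a normalized Brownian excursion, so that $\sigma=1$. Given $\zeta$, the process $Z$ is then centered Gaussian, and the covariance of $Z_s$ and $Z_t$ is $\min_{[s,t]}\zeta$ for $s\leq t$. Its paths are H\"older continuous with any exponent less than $1/4$. The minimum $Z_*$ of $Z$ is attained at a unique time $s_*$ \cite[Proposition 2.5]{LGW}.

We identify $0$ with $\sigma$, so that the time interval becomes an oriented circle. Arcs are closed unless otherwise stated. For distinct times $s$ and $t$ we write
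\begin{itemize}
\item $s\sim t$ if $\zeta_s=\zeta_t=\min_I\zeta$ for one of the two arcs $I$ with endpoints $s$ and $t$;
\item $s\approx t$ if $Z_s=Z_t=\min_IZ$ for one of these two arcs.
\end{itemize}
We also let $s\sim s$ and $s\approx s$. The quotient of the circle by $\sim$ is a compact real tree $\T$, rooted at the class of $0$, and $p_\zeta$ denotes the projection onto $\T$. The label $Z_s$ depends only on $p_\zeta(s)$, and $W_s$ lists the labels along the ancestral line of $p_\zeta(s)$. If $s\sim t$, the vertex $p_\zeta(s)$ is an ancestor of $p_\zeta(v)$ for every $v$ between $s$ and $t$ in $[0,\sigma]$.

The representatives of a vertex $a$ cut the circle into open arcs, whose images are the distinct components of $\T\setminus\{a\}$. Their number is the \emph{multiplicity} of $a$. Since local minima of $\zeta$ are distinct, the multiplicity is at most $3$, and it equals $3$ on a countably infinite set. The skeleton $\Sk(\T)$ is the set of vertices of multiplicity at least $2$.

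\begin{lemma}[{\cite[Lemma 3.2]{LGP}}]\label{LP}
$P$-a.s., if $s\sim t$ and $s\approx t'$, then $s=t$ or $s=t'$.
\end{lemma}

We will also use the invariance of the snake under re-rooting \cite[Theorem 2.3 and the subsequent remark]{LGW}. For fixed $q\in[0,1[$, consider the same tree rooted at $p_\zeta(q)$, with times rotated by $q$ and with labels $Z_{q+t}-Z_q$. The corresponding snake has the same law as $W$ under $P$.

\subsection{Excursion measures}

Let $\N_y$ be the excursion measure of the snake started at $y$, which is the translate of $\N_0$ by $y$. We have
\begin{equation}\label{ito}
\N_0=\int_0^\infty\frac{da}{2\sqrt{2\pi a^3}}\,\N_0^{(a)},
\end{equation}
where $\N_0^{(a)}$ is obtained from $P$ by multiplying times by $a$, lifetimes by $a^{1/2}$ and labels by $a^{1/4}$. The notation of subsection 2.1 is also used under $\N_y$.

Let $b<y$, and let $\tau_b(w)$ be the first hitting time of $b$ by a path $w$. The set $\{s:\tau_b(W_s)<\zeta_s\}$ is open, and it contains every $s$ with $Z_s<b$. Each of its components $]\alpha,\beta[$ codes a subtree of $\T$ with root $p_\zeta(\alpha)=p_\zeta(\beta)$. This root has label $b$, and its strict ancestors have labels greater than $b$. We call this subtree an \emph{excursion below $b$}. We view it either as a time interval or as a snake excursion started at $b$.

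The following facts are standard.
\begin{description}
\item{(S1)} For $b<y$, $\N_y(Z_*\leq b)=\N_y(Z_*<b)=\frac32(y-b)^{-2}$ \cite[Lemma 2.1]{LGW}.
\item{(S2)} The measure $\N_y$ is invariant under time reversal. If $B$ is a Brownian motion started at $y$ under $P_y$, then for measurable $F\geq0$,
$$\N_y\Big(\int_0^\sigma F(W_s)\,ds\Big)=\int_0^\infty E_y\big[F((B_v)_{v\leq t})\big]\,dt$$
\cite[Chapter IV]{Zu}.
\item{(S3)} The snake is Markov under $\N_y$. Given its past and $W_s=w$, its future has the law $\mathbb P_w$ of the snake started from $w$ and stopped when its lifetime vanishes. Under $\mathbb P_w$, the subtrees grafted on $w$ and their heights form a Poisson measure with intensity $2\,dt\,\N_{w(t)}(d\omega)$, where $t$ ranges from $0$ to the lifetime $\zeta_{(w)}$. They are visited in decreasing order of height, and their time intervals cover almost all of $[0,\sigma]$ \cite[Chapters IV and V]{Zu}.
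\item{(S4)} Let $b'<b<y$ and $n\geq1$. Condition $\N_y$ on having exactly $n$ excursions below $b$ whose minimum is less than $b'$. These excursions, in chronological order, are then independent with law $\N_b(\,\cdot\mid Z_*<b')$.
\end{description}
Property (S4) is immediate from the special Markov property \cite[Appendix]{Sub}. The latter says that, given the snake truncated at $b$, the excursions below $b$, indexed by the exit local time, form a Poisson measure with intensity $d\ell\,\N_b(d\omega)$ on an interval determined by the truncated snake.

\subsection{Convergence of planar maps}

Say that a pseudo-metric $D$ on the circle is \emph{compatible} with a snake excursion if, for all $s$ and $t$,
\begin{description}
\item{(D1)} $D(s,t)=0$ if and only if $s\sim t$ or $s\approx t$;
\item{(D2)} $D(s,t)\leq Z_s+Z_t-2\min_IZ$ for each arc $I$ with endpoints $s$ and $t$;
\item{(D3)} $D(s_*,t)=Z_t-Z_*$.
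\end{description}
We then let $(\mm,D)$ be the quotient metric space, $\pp=\Pi\circ p_\zeta$ the projection from the circle onto $\mm$, and $\rho=\pp(s_*)$. The maps $\pp$ and $\Pi$ are continuous by (D2). By (D3), the label $Z_x=Z_*+D(\rho,x)$ is well defined for $x\in\mm$.

Let $d_n$ be the graph distance in $M_n$ and $\partial_n$ its root vertex. The bijection of \cite{BDG} lists the edges of $M_n$ as $e_0,\ldots,e_{pn-1}$ and selects an endpoint $v_i$ of each $e_i$. Put $c_n=(9/(4p(p-1)n))^{1/4}$.

\begin{theorem}[{\cite[Section 3]{IM}}]\label{conv}
Every sequence of integers tending to infinity has a subsequence along which the maps $M_n$ can be coupled with a snake of law $P$ and a random compatible pseudo-metric $D$ so that a.s., uniformly in $s,t\in[0,1[$,
$$c_nd_n(v_{\lfloor pns\rfloor},v_{\lfloor pnt\rfloor})\to D(s_*+s,s_*+t),\qquad c_nd_n(\partial_n,v_{\lfloor pnt\rfloor})\to Z_{s_*+t}-Z_*.$$
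\end{theorem}

The resulting space $(\mm,D)$ is the Brownian map. In \cite{IM} and \cite{Geo}, the snake is re-rooted at $s_*$. We have undone this rotation, enlarging the probability space if necessary. This changes neither the unrooted tree nor the pointed space $(\mm,D,\rho)$. For an arc containing $s_*$, (D2) follows from (D3) and the triangle inequality.

\section{Preliminary results}

\begin{lemma}\label{skel}
Almost surely, $\Pi^{-1}(\Pi(a))=\{a\}$ for every $a\in\Sk(\T)$, and $\Pi$ maps $\Sk(\T)$ homeomorphically onto the dense set $\Skel$. The number of components of $\Skel\setminus\{\Pi(a)\}$ is the multiplicity of $a$.
\end{lemma}

\proof The first assertion follows from (D1) and Lemma \ref{LP}. The map $\Pi$ is closed because $\T$ is compact. Its restriction to $\Pi^{-1}(\Skel)=\Sk(\T)$ is therefore a closed continuous bijection onto $\Skel$. Finally, the interior of every segment of $\T$ lies in $\Sk(\T)$. Hence $\Sk(\T)$ is dense in $\T$, and it meets each component of $\T\setminus\{a\}$ in a nonempty connected set. \cq

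\begin{lemma}\label{mono}
$P$-a.s., $Z$ is monotone on no nontrivial segment of $\T$, and constant on no nontrivial arc of the circle.
\end{lemma}

\proof A nontrivial segment contains a nontrivial piece of the ancestral line of $p_\zeta(q)$ for some rational $q$. Given $\zeta$, the path $W_q$ is Brownian, hence nowhere monotone. The second assertion follows because the image of a nontrivial arc contains a nontrivial segment. \cq

The rest of this section holds for any compatible $D$. We parametrize geodesics from $\rho$ by their labels. Thus a geodesic from $\rho$ to $x$ is a $1$-Lipschitz map $\gamma:[Z_*,Z_x]\to\mm$ with $\gamma(Z_x)=x$ and $Z_{\gamma(h)}=h$ for every $h$. Such a map is an isometry, since $|Z_y-Z_{y'}|\leq D(y,y')$. In particular, if two geodesics from $\rho$ meet, following the first up to the meeting point and then the second gives a geodesic.

For $Z_*\leq h\leq Z_s$, let $\varphi_s(h)$ be the first time with label $h$ encountered when going around the circle from $s$, and set
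$$\Phi_s(h)=\pp(\varphi_s(h)).$$
If $h<h'$, then $Z\geq h$ on the arc from $\varphi_s(h')$ to $\varphi_s(h)$. So $\Phi_s$ is $1$-Lipschitz by (D2), and it is a geodesic from $\rho$ to $\pp(s)$. The $\Phi_s$ are the \emph{simple geodesics}.

\begin{lemma}\label{merge}
If $h\geq Z_*$ and $Z\geq h$ on an arc with endpoints $s$ and $t$, then $\Phi_s=\Phi_t$ on $[Z_*,h]$.
\end{lemma}

\proof We have $\varphi_s(h')=\varphi_t(h')$ for $Z_*\leq h'<h$. The case $h'=h$ follows by continuity, or is trivial if $h=Z_*$. \cq

\section{The main estimate}

In this section we work under $\N_0$, and no metric is involved. Fix $h_0<0$ and $\delta\in\,]0,1[$, and set
$$h_k=h_0-k\delta,\qquad K=\lceil\delta^{-3/4}\rceil.$$
A \emph{$k$-tree} is an excursion below $h_k$ whose minimum is less than $h_{k+1}$. Viewed as open intervals, the $k$-trees are disjoint, and there are finitely many of them by the continuity of $Z$. Each $(k+1)$-tree is contained in a unique $k$-tree, its parent. With the chronological order, these intervals form a plane forest in which the $k$-trees make up generation $k$.

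We define decreasing closed intervals $J_k$, starting from $J_0=[0,\sigma]$. Let $I_1,\ldots,I_n$ be the $k$-trees contained in $J_k$, from left to right.
\begin{itemize}
\item If $n>2K$, we \emph{discard} the first $K$ and the last $K$ of them. We let $J_{k+1}$ be the smallest closed interval containing $I_{K+1},\ldots,I_{n-K}$.
\item If $n\leq2K$, we discard all of them and let $J_{k+1}=\varnothing$.
\end{itemize}
The $(k+1)$-trees contained in $J_{k+1}$ are exactly the children of those $I_i$ that were not discarded. Hence generations $0,\ldots,k$ of the plane forest determine which $k$-trees are discarded.

For $\ve\geq\delta$, call a $k$-tree \emph{$\ve$-deep} if its minimum is less than $h_k-\ve$.

\begin{lemma}\label{discard}
For $\ve\geq\delta$,
$$\N_0(\hbox{some discarded tree is $\ve$-deep})\leq\frac{3K\delta}{|h_0|\,\ve^2}.$$
\end{lemma}

\proof Given generations $0,\ldots,k$ of the plane forest, with generation $k$ nonempty, the $k$-trees are independent with law $\N_{h_k}(\,\cdot\mid Z_*<h_{k+1})$. For $k=0$ this is (S4). To pass from $k$ to $k+1$, apply (S4) inside each $k$-tree that has a child, noting that the condition $Z_*<h_{k+1}$ is then automatic.

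By (S1), each discarded $k$-tree is therefore $\ve$-deep with conditional probability $\delta^2/\ve^2$. At most $2K$ of the $k$-trees are discarded, and there are no $k$-trees unless $Z_*<h_{k+1}$. Using (S1) again, the quantity to be estimated is at most
$$\sum_{k\geq0}2K\cdot\frac{\delta^2}{\ve^2}\cdot\frac{3}{2(|h_0|+(k+1)\delta)^2}\leq\frac{3K\delta^2}{\ve^2}\cdot\frac1{|h_0|\,\delta}.$$
\cq

\section{Estimates for small balls}

We now work under $P$, with $D$ as in Theorem \ref{conv}. Let $V(s,\delta)$ be the Lebesgue measure of $\{t:D(s,t)\leq\delta\}$, that is, the volume of the closed ball of radius $\delta$ centered at $\pp(s)$.

\begin{lemma}\label{moments}
For each integer $k\geq1$ there is a constant $C_k$ such that, for all $\delta>0$,
$$E\Big[\int_0^1V(s,\delta)^k\,ds\Big]=E[V(s_*,\delta)^k]\leq C_k\,\delta^{4k-2}.$$
\end{lemma}

\proof We start with the equality. For a vertex $v$ of $M_n$, let $\mu_n(v)$ be the empirical measure of the distances from $v$ to the $pn$ edges, multiplied by $c_n$. Let $U$ be an independent uniform variable on $[0,1[$. Orient $e_{\lfloor pnU\rfloor}$ by a fair coin toss, and let $v'_n$ be its origin. Moving the root to a uniform oriented edge preserves the law of $M_n$, so $\mu_n(v'_n)$ and $\mu_n(\partial_n)$ have the same law. By Theorem \ref{conv}, they converge weakly a.s. to the images of Lebesgue measure under $D(s_*+U,\cdot)$ and $D(s_*,\cdot)$. Hence $V(s_*+U,\delta)$ and $V(s_*,\delta)$ have the same law, which gives the equality.

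By (D3), $V(s_*,\delta)$ is the time that $Z$ spends within $\delta$ of its minimum. To bound its moments, consider the functional
$$A=\int_0^\sigma\ind\{Z_s\leq2,\ Z>0\hbox{ on }[0,s]\}\,ds.$$
For $y>0$, put $f(y)=\N_y(A)$ and $u(y)=\N_y(Z_*\leq0)=\frac32y^{-2}$. Time reversal replaces $[0,s]$ by $[s,\sigma]$ in the definition of $A$, and then (S2) and (S3) give
$$f(y)=E_y\Big[\int_0^{\tau_0(B)}\ind\{B_t\leq2\}\exp\Big(-\int_0^t2u(B_v)\,dv\Big)dt\Big].$$
The equation $\frac12g''=3x^{-2}g$ on $]0,\infty[$ has the solutions $x^3$ and $x^{-2}$. The Green function of Brownian motion killed at rate $2u(x)=3x^{-2}$ is therefore $\frac25(y\wedge z)^3(y\vee z)^{-2}$, which is at most $\frac25z^3y^{-2}$. Integrating over $z\in\,]0,2]$, we get $f\leq2u$.

Now let $w$ be a positive path. Under $\mathbb P_w$, a subtree grafted on $w$ contributes to $A$ only if no subtree grafted higher hits $0$. By (S3),
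$$\mathbb E_w[A]\leq\int_0^{\zeta_{(w)}}2f(w(t))\exp\Big(-\int_t^{\zeta_{(w)}}2u(w(v))\,dv\Big)dt\leq2,$$
where the last bound follows from $f\leq2u$ by exact integration. If $A_s$ is the functional $A$ applied to the snake after time $s$, we have
$$A^k=k\int_0^\sigma\ind\{Z_s\leq2,\ Z>0\hbox{ on }[0,s]\}\,A_s^{k-1}\,ds,$$
and $W_s$ is a positive path whenever the indicator is nonzero. The Markov property and induction on $k$ give $\mathbb E_w[A^k]\leq k!\,2^k$ for all positive paths $w$, and then $\N_y(A^k)\leq k!\,2^ku(y)$.

Under $\N_0$, let $L=\int_0^\sigma\ind\{Z_s\leq Z_*+1\}\,ds$. If $j\geq1$ is the integer with $0<Z_*+j\leq1$, then $L$ is at most the value of $A$ for the snake translated by $j$. So $\N_0(L^k)\leq\sum_{j\geq1}\N_j(A^k)<\infty$. On the other hand, by (\ref{ito}),
$$\N_0(L^k)=\int_0^\infty\frac{da}{2\sqrt{2\pi a^3}}\,a^k\,E[V(s_*,a^{-1/4})^k].$$
Restricting the integral to $\frac12\delta^{-4}\leq a\leq\delta^{-4}$ gives the desired bound. \cq

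For a compatible $D$, let $H(\delta)$ be the largest $n$ for which there are $n$ arcs with disjoint interiors such that $Z$ oscillates by at least $\delta$ on each of them, and their images under $\pp$ all meet the same closed ball of radius $\delta$.

\begin{corollary}\label{few}
Almost surely,
\begin{equation}\label{H}
H(\delta)=o(\delta^{-3/4})\qquad\hbox{as }\delta\to0.
\end{equation}
\end{corollary}

\proof If $V(s_0,\delta)\geq\delta^{7/2}$ for some $s_0$, then $V(s,2\delta)\geq\delta^{7/2}$ on a set of times $s$ of measure at least $\delta^{7/2}$. Hence $\int_0^1V(s,2\delta)^{12}ds\geq\delta^{91/2}$. By Lemma \ref{moments} and Markov's inequality, this has probability $O(\delta^{46-91/2})=O(\delta^{1/2})$. The Borel--Cantelli lemma along $\delta=2^{-j}$ and monotonicity give $\sup_sV(s,\delta)=O(\delta^{7/2})$ a.s.

Let $I$ be an arc on which $Z$ oscillates by at least $\delta$, and let $s\in I$ satisfy $D(\pp(s),x)\leq\delta$. Move from $s$ inside $I$, in a suitable direction, until $|Z-Z_s|$ first equals $\delta/2$. Since $Z$ is H\"older continuous with exponent $5/21$, the subarc obtained has length at least $c\,\delta^{21/5}$, for a random constant $c>0$. On this subarc $D(s,\cdot)\leq2\delta$ by (D2), so its image lies in the ball of radius $3\delta$ centered at $x$. Comparing volumes gives $H(\delta)=O(\delta^{7/2-21/5})=O(\delta^{-7/10})$. \cq

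\section{The main results}

We first combine the two estimates. The exceptional set in the next statement depends only on the snake.

\begin{proposition}\label{trap}
The following holds $\N_0$-a.e., and also $P$-a.s. For every compatible $D$ satisfying {\rm(\ref{H})} and every $h_0\in[Z_*,0[$, the only geodesic from $\rho$ to $\Phi_0(h_0)$ is the restriction of $\Phi_0$ to $[Z_*,h_0]$.
\end{proposition}

\proof The asserted property of the snake is invariant under scaling, so by (\ref{ito}) it is enough to argue under $\N_0$. By Lemma \ref{discard} and the Borel--Cantelli lemma, the following holds outside an $\N_0$-null set. For all rationals $h_0<0$ and $\ve>0$, no discarded tree is $\ve$-deep once $\delta\in\{2^{-j}:j\geq1\}$ is small enough.

Fix a snake outside this set, a pseudo-metric $D$ as in the statement, and a geodesic $\gamma$ from $\rho$ to $\Phi_0(h_0)$. After extending $\gamma$ a little along $\Phi_0$, we may assume that $h_0$ is rational. Fix a rational $\ve>0$. Choose $\delta\leq\ve$ such that no discarded tree is $\ve$-deep and $H(\delta)<K$. We use the notation of Section 4.

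\smallskip
\noindent{\it Step 1. If $Z_s<h_k-\ve$, then $s\in J_{k+1}$.}

For every $j\leq k$ we have $Z_s<h_j-\ve\leq h_{j+1}$. So $s$ belongs to a $j$-tree, which is $\ve$-deep and thus not discarded. By induction on $j$, this $j$-tree is contained in $J_{j+1}$.

\smallskip
\noindent{\it Step 2. If $J_{k+1}\neq\varnothing$, then $\Gamma=\gamma([h_{k+1},h_k])$ does not meet $\pp(J_{k+1})$.}

We argue by induction on $k$. Let $I_1,\ldots,I_n$ be the $k$-trees in $J_k$, so that $n>2K$. Choose $t_i\in I_i$ with $Z_{t_i}<h_{k+1}$. In particular $Z_*<h_{k+1}$, and $\Gamma$ is well defined. The point $\gamma(h_k)$ has a representative outside $[t_1,t_n]$. For $k=0$ we can take $\varphi_0(h_0)$, the first time at which $Z=h_0$. For $k\geq1$ this follows from the induction hypothesis, since $[t_1,t_n]\subset J_k$.

Suppose that $\Gamma$ meets $\pp(J_{k+1})$. Fix $i\leq K$ and put $j=n+1-i$, so that $J_{k+1}\subset[t_i,t_j]$. The compact sets
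$$\pp([t_i,t_j])\qquad\hbox{and}\qquad\pp([0,t_i]\cup[t_j,\sigma])$$
cover $\mm$, and the connected set $\Gamma$ meets both. It therefore meets their intersection. So there are $s\in[t_i,t_j]$ and $s'\in[0,t_i]\cup[t_j,\sigma]$ with $\pp(s)=\pp(s')\in\Gamma$.

The common label of $s$ and $s'$ lies in $[h_{k+1},h_k]$, and is thus greater than $Z_{t_i}$ and $Z_{t_j}$. It follows that $s$ and $s'$ are distinct from $t_i$, from $t_j$ and from each other. One of the two arcs with endpoints $s$ and $s'$ contains $t_i$, and the other contains $t_j$. This rules out $s\approx s'$, and so $s\sim s'$ by (D1).

If $s'<t_i$, then $p_\zeta(s)$ is an ancestor of $p_\zeta(t_i)$. Its label is at most $h_k$, so it cannot be a strict ancestor of the root of the subtree $I_i$. It therefore belongs to $p_\zeta(\overline{I_i})$. If $s'>t_j$, it belongs to $p_\zeta(\overline{I_j})$ for the same reason.

We have shown that $\Gamma$ meets $\pp(\overline{I_i})$ or $\pp(\overline{I_{n+1-i}})$ for each $i\leq K$. This gives $K$ arcs with disjoint interiors, on each of which $Z$ oscillates by more than $\delta$. Since $\Gamma$ has diameter $\delta$, we get $H(\delta)\geq K$, a contradiction.

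\smallskip
\noindent{\it Step 3. Conclusion.}

Let $Z_*+\ve<h\leq h_0$, and choose $k$ with $h_{k+1}\leq h\leq h_k$. By Step 1, $J_{k+1}$ contains $s_*$ and so is nonempty. Let $s$ be a representative of $\gamma(h)$. By Step 2, $s\notin J_{k+1}$, so one of the intervals $[0,s]$ and $[s,\sigma]$ is disjoint from $J_{k+1}$. On that interval $Z\geq h_k-\ve\geq h-\ve$, by Step 1 again. Lemma \ref{merge} gives $\Phi_s(h-\ve)=\Phi_0(h-\ve)$. As $\gamma(h)=\Phi_s(h)$, we obtain
$$D(\gamma(h),\Phi_0(h))\leq2\ve.$$
Since $\ve$ is arbitrary, $\gamma=\Phi_0$ on $[Z_*,h_0]$. \cq

We return to the Brownian map. Compatibility and condition (\ref{H}) are preserved when the snake is re-rooted and $D$ is rotated accordingly. Applying Proposition \ref{trap} to the snake re-rooted at each rational time, and using Corollary \ref{few}, we get the following statement.

\begin{corollary}\label{rational}
Almost surely, for every rational $q\in[0,1[$ and every $h\in[Z_*,Z_q[$, the only geodesic from $\rho$ to $\Phi_q(h)$ is the restriction of $\Phi_q$.
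\end{corollary}

\noindent{\bf Proof of Theorem \ref{main}:} We first prove (i). Let $\gamma$ be a geodesic from $\rho$ to a point $x\neq\rho$.

We claim that $\gamma(h)$ has at least two preimages in $\T$ for values of $h<Z_x$ arbitrarily close to $Z_x$. Otherwise there is a nontrivial interval $[h',h'']$ such that $\Pi$ is a continuous bijection from the compact set $\Pi^{-1}(\gamma([h',h'']))$ onto $\gamma([h',h''])$. This bijection is a homeomorphism, so $\gamma$ lifts on $[h',h'']$ to an injective continuous path in $\T$. The range of this path is a segment along which the labels increase, which contradicts Lemma \ref{mono}.

Consider such a value of $h$. By (D1), $\gamma(h)$ has distinct representatives $s\approx t$, and $Z\geq h$ on an arc with endpoints $s$ and $t$. By Lemma \ref{mono}, this arc contains a rational $q$ with $Z_q>h$. Lemma \ref{merge} gives $\Phi_q=\Phi_s$ on $[Z_*,h]$, and in particular $\Phi_q(h)=\gamma(h)$. By Corollary \ref{rational}, $\gamma=\Phi_s$ on $[Z_*,h]$.

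We have thus found times $s_n$ with $Z_{s_n}\to Z_x$ such that $\gamma=\Phi_{s_n}$ on $[Z_*,Z_{s_n}]$. Along a subsequence, $s_n$ converges to a time $s$, and $\pp(s)=x$. If $h<Z_x$, then $Z\geq h$ on the short arc between $s_n$ and $s$ when $n$ is large. So $\gamma(h)=\Phi_{s_n}(h)=\Phi_s(h)$ by Lemma \ref{merge}. Hence $\gamma=\Phi_s$, which proves (i).

It remains to count the distinct paths $\Phi_s$ with $\pp(s)=x$. If $x\notin\Skel$, two distinct representatives $s$ and $t$ of $x$ cannot satisfy $s\sim t$. So $s\approx t$, and $\Phi_s=\Phi_t$ by Lemma \ref{merge}. This proves (ii).

Let $x=\Pi(a)$ with $a\in\Sk(\T)$. By Lemma \ref{skel}, $x$ and $a$ have the same representatives, and their number is the number of components of $\Skel\setminus\{x\}$. Let $s\neq t$ be two of them. By Lemma \ref{LP} we do not have $s\approx t$. So we can choose $h<Z_x$ greater than the minimum of $Z$ on each of the two arcs with endpoints $s$ and $t$. Then $\varphi_s(h)$ lies in the open arc from $s$ to $t$, and $\varphi_t(h)$ in the open arc from $t$ to $s$. These times are not $\sim$-equivalent, since they project to different components of $\T\setminus\{a\}$. They are not $\approx$-equivalent either, since each is followed by a label less than $h$ before the end of its arc. By (D1), $\Phi_s(h)\neq\Phi_t(h)$. Together with the facts on multiplicities in subsection 2.1, this proves (iii). The last assertion of the theorem is part of Lemma \ref{skel}. \cq

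\noindent{\bf Remark.} The confluence of geodesics at the root \cite[Corollary 7.7]{Geo} follows at once. Given $\eta>0$, choose an open arc around $s_*$ on which $Z<Z_*+\eta$. The minimum $h$ of $Z$ on the complementary arc is greater than $Z_*$. By Theorem \ref{main} and Lemma \ref{merge}, all geodesics from $\rho$ of length at least $\eta$ agree on $[Z_*,h]$.

\end{document}
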